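# A short proof that $\phi_n$-finite algebras are left weakly Gorenstein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marczinzik proved that a finite-dimensional algebra is left weakly Gorenstein if, for some $n$, only finitely many indecomposable semi-Gorenstein-projective modules occur as summands of $n$-th syzygies. We prove this in two paragraphs, directly from the definitions. A semi-Gorenstein-projective module that is not Gorenstein-projective has an integer invariant that increases by one at each syzygy, while the hypothesis allows it only finitely many values. We also give direct proofs of the other two principal theorems of Marczinzik's paper, which concern gendo-symmetric algebras.

## 1. The theorem and earlier work

Unless stated otherwise, algebras are finite-dimensional over a field and modules are finitely generated right modules. Left modules are treated as modules over the opposite algebra. We write $D$ for the vector space dual and $X^*=\operatorname{Hom}_A(X,A)$. Recall that $P^{**}\cong P$ naturally for projective $P$.

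If $\cdots\to P_1\to P_0\to X\to 0$ is a minimal projective resolution, put
$$\Omega X=\ker(P_0\to X),\qquad \operatorname{Tr}X=\operatorname{coker}(P_0^*\to P_1^*).$$

We use the definitions of [M1].

- A module $X$ is *semi-Gorenstein-projective* if $\operatorname{Ext}^j(X,A)=0$ for all $j\ge1$.
- It is *Gorenstein-projective* if, in addition, $\operatorname{Ext}^j(\operatorname{Tr}X,A)=0$ for all $j\geq 1$.
- The algebra $A$ is *left weakly Gorenstein* if these two classes coincide. It is *weakly Gorenstein* if both $A$ and $A^{\mathrm{op}}$ are left weakly Gorenstein.
- The class $\phi_n$ consists of the semi-Gorenstein-projective modules that are direct sums of projective modules and summands of $n$-th syzygies.

**Theorem A** (Marczinzik [M1, M2]). *If, for some $n\ge1$, the class $\phi_n$ contains only finitely many indecomposable modules up to isomorphism, then $A$ is left weakly Gorenstein.*

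### Previous results and proofs

Yoshino [Y], for certain commutative rings, and Beligiannis [B, Corollary 5.11], for Artin algebras, obtained the conclusion when there are only finitely many indecomposable semi-Gorenstein-projective modules. Ringel and Zhang [RZ, Theorem 1.3] proved the case $n=1$. I know of three routes to the general case.

1. **Periodicity.** Marczinzik's proof finds a periodic syzygy. It quotes three results: syzygies of indecomposable nonprojective semi-Gorenstein-projective modules are indecomposable; periodic semi-Gorenstein-projective modules are Gorenstein-projective; and a finite Gorenstein-projective dimension is computed by $\operatorname{Ext}(-,A)$.

2. **The $\mho$-quiver.** Theorem A can be deduced from the description of the components of this quiver in [RZ, Section 1.5]. That description rests on minimal left approximations and their effect on indecomposable modules.

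3. **Stabilization.** Zhao [Z, Theorem 4.4 and Corollary 4.5] recently proved an analogue for Krull–Schmidt abelian categories with enough projectives. The hypothesis there is that the class of *all* $n$-torsionfree objects has finite type, but the argument can be adapted to $\phi_n$. It first shows that the descending chain of classes of $m$-torsionfree objects stabilizes. It then identifies the stable class by iterating approximation sequences, and descends from a high syzygy to the original object. This is the closest precedent for our proof.

### What is new

The contribution is a proof that counts the values of one numerical invariant instead of comparing modules or subcategories. It needs no indecomposability of syzygies, periodicity, Gorenstein dimension, approximations or stabilization theorem. Its only homological input is that Ext can be computed from any projective resolution.

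The identity in the Lemma below is known in substance. It belongs to Auslander and Bridger's theory of $n$-torsionfree modules [AB]; compare [RZ, Theorem 1.5] and [Z, Proposition 2.6]. We prove it by inspecting one complex, and Theorem A follows with no further ingredient.

Section 2 is the entire proof. Section 3 is independent of it and gives direct proofs of the other two theorems in the introduction of [M1].

## 2. Proof of Theorem A

For a module $X$, put
$$t(X)=\inf\{\,j\ge1:\operatorname{Ext}^j(\operatorname{Tr}X,A)\ne0\,\}\in\{1,2,\dots,\infty\}.$$

**Lemma.** *If $\operatorname{Ext}^1(X,A)=0$, then $t(\Omega X)=t(X)+1$.*

*Proof.* Let $P_\bullet$ be the minimal projective resolution of $X$. By hypothesis, $P_0^*\to P_1^*\to P_2^*$ is exact. It therefore extends to a projective resolution
$$\cdots\to Q_1\to Q_0\to P_0^*\to P_1^*\to P_2^*$$
of $\operatorname{Tr}\Omega X$. Deleting the last term leaves a projective resolution of $\operatorname{Tr}X$. Hence
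$$\operatorname{Ext}^{j+1}(\operatorname{Tr}\Omega X,A)\cong\operatorname{Ext}^j(\operatorname{Tr}X,A)\qquad(j\ge1).$$
Finally, $\operatorname{Ext}^1(\operatorname{Tr}\Omega X,A)$ is the homology of $P_2\to P_1\to P_0$, which is zero. ∎

*Proof of Theorem A.* Since $\operatorname{Tr}$ and Ext respect finite direct sums, $t(X\oplus Y)=\min\{t(X),t(Y)\}$. Every module in $\phi_n$ is a direct sum of indecomposables in $\phi_n$, so $t$ takes only finitely many values on $\phi_n$. Let $M$ be semi-Gorenstein-projective. So is each $\Omega^iM$, because $\operatorname{Ext}^j(\Omega^iM,A)\cong\operatorname{Ext}^{i+j}(M,A)$ for $j\ge1$. Using the Lemma, we get
$$\Omega^iM\in\phi_n\quad\text{and}\quad t(\Omega^iM)=t(M)+i\qquad\text{for all }i\ge n.$$
These values form a finite set only if $t(M)=\infty$. Thus $M$ is Gorenstein-projective. ∎

**Remark 1.** The proof gives a necessary and sufficient condition. For any fixed $n$, the algebra $A$ is left weakly Gorenstein if and only if $t$ takes finitely many values on $\phi_n$. Sufficiency was just shown. Conversely, over a left weakly Gorenstein algebra the only value is $\infty$.

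**Remark 2.** Over a two-sided noetherian ring, one can use arbitrary resolutions by finitely generated projectives. The transpose is then determined up to projective summands [AB], so $t$ is well defined and the Lemma has the same proof. Hence a semi-Gorenstein-projective module $M$ over such a ring is Gorenstein-projective in either of the following cases.

- Infinitely many of its syzygies are finite direct sums of modules from one finite list. The proof above applies unchanged.
- For some $a<b$, the module $\Omega^aM$ is a summand of a finite direct sum of copies of $A\oplus\Omega^bM$. Here $t(M)+a\ge t(M)+b$, so $t(M)=\infty$.

## 3. The two theorems on gendo-symmetric algebras

An algebra $S$ is *symmetric* if $S\cong DS$ as bimodules. A *gendo-symmetric algebra* is an algebra $B=\operatorname{End}_S(N)$, where $S$ is symmetric and $N$ is a generator; see [FK]. The opposite algebra $B^{\mathrm{op}}\cong\operatorname{End}_{S^{\mathrm{op}}}(DN)$ is again gendo-symmetric.

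A module $M$ is *Gorenstein-injective* if $DM$ is Gorenstein-projective. The *dominant dimension* of $M$ is the least $k$ such that the term $I^k$ of its minimal injective resolution is not projective, or $\infty$ if there is no such $k$. Its *codominant dimension* is the dominant dimension of $DM$.

**Theorem B** ([M1]). *A module over a gendo-symmetric algebra is both Gorenstein-projective and Gorenstein-injective if and only if its dominant and codominant dimensions are both infinite.*

**Theorem C** ([M1]). *Let $S$ be symmetric, and let $X,M$ be $S$-modules. Suppose that, for some $l\ge1$,*
$$\operatorname{Ext}^l_S(X,M)\ne0\quad\text{and}\quad\operatorname{Ext}^i_S(X,M)=0\ \text{ for all }i>l.$$
*Then $B=\operatorname{End}_S(S\oplus X)$ is not weakly Gorenstein, and it has modules of arbitrarily large finite codominant dimension.*

The proofs in [M1] use the Fang–Koenig formula for dominant dimension, Martínez-Villa's description of syzygy categories, Müller's theorem, and a comparison of the Auslander–Reiten translate with $\Omega^2$. The following elementary observations suffice instead.

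### Elementary observations

**(a)** *Over any algebra, a Gorenstein-projective module $Y$ is the kernel of a map between projectives.*

Indeed, take a minimal presentation $P_1\to P_0\to Y\to0$ and dualize a projective resolution $\cdots\to Q_1\to Q_0\to P_0^*\to P_1^*$ of $\operatorname{Tr}Y$. The resulting sequence $P_1\to P_0\to Q_0^*\to Q_1^*$ is exact, so $Y\cong\ker(Q_0^*\to Q_1^*)$.

Now let $B=\operatorname{End}_S(N)$ be gendo-symmetric, and let $(-)^*$ denote the $B$-dual. Put
$$F=\operatorname{Hom}_S(N,-),\qquad G=\operatorname{Hom}_S(-,N).$$
As for any endomorphism ring, $F$ is an equivalence from $\operatorname{add}N$, the summands of finite direct sums of copies of $N$, to the projective right $B$-modules. Likewise, $G$ sends $\operatorname{add}N$ to projective left $B$-modules.

The projective $S$-modules coincide with the injective ones and lie in $\operatorname{add}N$. For such a module $P$ there are natural $B$-linear isomorphisms
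$$(GP)^*\cong FP\cong D(GP).\tag{1}$$
The first associates to $g\in FP$ the functional $f\mapsto fg$. It is an isomorphism with $N$ in place of $P$, and hence on all of $\operatorname{add}N$. For the second, symmetry gives $\operatorname{Hom}_S(P,S)\cong DP$, so
$$D(GP)\cong D(N\otimes_S DP)\cong\operatorname{Hom}_S(N,P).$$
In particular, $FP$ is projective-injective. This has two consequences.

**(b)** *Every projective $B$-module is the kernel of a map between projective-injective modules.*

To see this, write the module as $FU$ with $U\in\operatorname{add}N$, and apply $F$ to an injective copresentation $0\to U\to I^0\to I^1$.

**(c)** *On projective-injective $B$-modules, the functors $(-)^*$ and $D$ are naturally isomorphic.*

If $FU$ is injective, the embedding $FU\to FI^0$ just constructed splits. Then $U$ is a summand of $I^0$ and so is projective. By (1), $(FU)^*\cong GU\cong D(FU)$ naturally in $U$. This proves (c), since $F$ is fully faithful on $\operatorname{add}N$.

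### Proof of Theorem B

Suppose that both dimensions of $M$ are infinite. Splice its minimal projective and injective resolutions into an exact complex $C$ of projective-injective modules, with $M=\operatorname{coker}(C_1\to C_0)$. By (c), the complex $C^*\cong DC$ is exact. Thus $\operatorname{Ext}^j(M,B)=0$ for $j\ge1$, and
$$\cdots\to C_{-1}^*\to C_0^*\to C_1^*$$
is a projective resolution of $\operatorname{Tr}M$. Its dual is a part of $C$, so $\operatorname{Ext}^j(\operatorname{Tr}M,B)=0$ for $j\ge1$. Hence $M$ is Gorenstein-projective. The same argument applies to $DM$.

Conversely, suppose that $M$ and $DM$ are Gorenstein-projective. Let $I^\bullet$ be the minimal injective resolution of $M$. We show by induction that every $I^k$ is projective.

By (a), $M=\ker(Q\to Q')$ with $Q,Q'$ projective. By (b), there are projective-injective modules $E,E',E''$ with $Q=\ker(E\to E')$ and $Q'\subseteq E''$. Extend the composite $Q\to Q'\subseteq E''$ to $E$. Then
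$$0\to M\to E\to E'\oplus E''$$
is exact, so $I^0$ and $I^1$ are projective.

Now assume that $I^{k-1}$ and $I^k$ are projective, where $k\ge1$. Since $\operatorname{Ext}^k(DM,B)=0$, the sequence of projective modules
$$(DI^{k-1})^*\to(DI^k)^*\to(DI^{k+1})^*$$
is exact. By (c), its first map is isomorphic to $I^{k-1}\to I^k$. The cokernel of that map therefore embeds in a projective module, and by (b) in a projective-injective one. So its injective envelope $I^{k+1}$ is projective.

Thus $M$ has infinite dominant dimension. The same argument applies to $DM$. ∎

### Proof of Theorem C

Put $N=S\oplus X$, and let $(I^\bullet,d)$ be an injective resolution of $M$. For $i\ge1$ we have $H^i(FI^\bullet)=\operatorname{Ext}^i_S(X,M)$. By (1), both $FI^\bullet$ and $GI^\bullet$ are therefore exact at every index $i>l$, and neither is exact at $l$. Define the left $B$-module
$$W=\operatorname{coker}(GI^{l+1}\to GI^l).$$
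Then $GI^{\ge l}$ is a projective resolution of $W$, and its $B$-dual is $FI^{\ge l}$. Hence $W$ is semi-Gorenstein-projective.

Since $GI^\bullet$ is not exact at $l$, some $f\colon I^l\to N$ with $fd^{l-1}=0$ has nonzero class in $W$. By (1), every homomorphism $W\to B$ is given by composition with some $g\colon N\to I^l$ satisfying $d^lg=0$. For each such $g$,
$$\operatorname{im}g\subseteq\ker d^l=\operatorname{im}d^{l-1}\subseteq\ker f.$$
So every homomorphism $W\to B$ kills the class of $f$, and $W$ does not embed in a projective module. By (a), $W$ is not Gorenstein-projective. Thus $B$ is not weakly Gorenstein.

Finally, applying $D$ to the resolution of $W$ and using (1) gives, for every $k\ge1$, an exact sequence
$$0\to DW\to FI^l\to\cdots\to FI^{l+k-1}\to R_k\to0,$$
where $R_k$ is defined as the cokernel. The $k$ middle terms are projective-injective. Hence so are the first $k$ terms of the minimal projective resolution of $R_k$, and $DW\cong\Omega^kR_k\oplus E$ with $E$ projective-injective. If the next term were injective too, then $DW$ would be a quotient of an injective module, and $W$ would embed in a projective one. So $R_k$ has codominant dimension exactly $k$. ∎
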